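\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Monodromy-Free Matrix Oscillators]{Monodromy-Free Extensions of the Matrix Harmonic Oscillator: Their Classification and Spectral Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34M35, 34L40. Secondary: 33C45, 81Q60.}
\keywords{trivial monodromy, matrix Schr\"odinger operator, Darboux transformation, exceptional Hermite polynomials, Krein--Adler theorem.}

\begin{abstract}
Duistermaat and Gr\"unbaum (1986) showed that every monodromy-free Schr\"odinger operator with a decaying rational potential is a Darboux transform of the free operator. Their theorem was extended in two directions. Goncharenko and Veselov (1998) treated decaying matrix potentials with regular singularities, and Oblomkov (1999) treated scalar potentials of quadratic growth.

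We decide whether Oblomkov's theorem holds for matrix potentials. It does for every rational potential $z^2I+O(1)$, with no restriction on the orders of the poles or on the constant term at infinity. It fails for general potentials of quadratic growth, as we show by an explicit $2\times2$ example. We parametrize all the monodromy-free potentials $z^2I+O(1)$ and identify the Hermitian ones. We then prove a matrix Krein--Adler criterion for the absence of real poles, together with the completeness of the eigenfunctions. Unlike in the scalar case, continuous isospectral families occur.
\end{abstract}
\maketitle

\section{Introduction}

By a \textit{monodromy-free extension} of the $r\times r$ harmonic oscillator we mean an operator
\begin{equation}\label{L}
L=-\partial^2+U(z),\qquad \partial=d/dz,
\end{equation}
with the following properties:
\begin{enumerate}
\item[(a)] $U$ is an $r\times r$ matrix of rational functions;
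\item[(b)] for some constant matrix $D$,
\begin{equation}\label{growth}
U(z)=z^2I+D+O(1/z)\qquad(z\to\infty);
\end{equation}
\item[(c)] $L$ has \textit{trivial monodromy}: for every $\lambda\in\C$, every solution of $L\psi=\lambda\psi$ is meromorphic in $\C$.
\end{enumerate}

Duistermaat and Gr\"unbaum \cite{DG} proved that the scalar rational potentials which decay at infinity and satisfy (c) are exactly the rational Darboux transforms of zero. Goncharenko and Veselov \cite{GV} extended this to decaying matrix potentials, assuming that the singularities are regular. Oblomkov \cite{Ob} solved (a)--(c) for $r=1$: the potentials are
\[
z^2+c-2\bigl(\log \operatorname{Wr}(H_{n_1},\dots,H_{n_m})\bigr)'',
\]
where the $H_n$ are Hermite polynomials. For faster growth the situation is different, as Gibbons and Veselov \cite{GiV} showed for sextic potentials.

Oblomkov's theorem and the Krein--Adler criterion \cite{Ad,Kr} for the absence of real poles underlie the classification of the exceptional Hermite polynomials \cite{GGM}; see also \cite{GFGM}. Matrix exceptional polynomials have since been constructed by Darboux transformations \cite{KMR}. To our knowledge, however, the problem (a)--(c) has remained unsolved for $r>1$. Two difficulties appear that are absent for $r=1$. Poles of order greater than two can occur, so the local criterion of \cite{GV} does not apply. Moreover, $D$ need not commute with $U$, it may have Jordan blocks, and differences of its eigenvalues may resonate with the level spacing of the oscillator.

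In this paper we solve (a)--(c) for all $r$ and all $D$. Every monodromy-free extension is a Darboux transform of an operator $-\partial^2+z^2+C$, with $C$ constant, whose seed functions are vector combinations of Hermite functions. We also show that (b) cannot be replaced by $U=O(z^2)$, even if all polynomial potentials are allowed as sources. We do not classify the potentials whose unbounded part is not scalar.

Several of our tools come from earlier work. Berest \cite{Be} obtained intertwining operators by taking repeated commutators with a polynomial. His method was developed in \cite{CFV}, and it was carried over to matrix potentials in \cite{CGV} and to scalar oscillators in \cite{CO}. Our module of differential operators is of the kind studied by Cannings and Holland \cite{CH}. Indefinite inner products for singular potentials were used by Grinevich and Novikov \cite{GN}, and the use of multiples of a denominator to prove completeness is taken from \cite{GKM}. The two difficulties above are overcome by a Wronskian count, valid for poles of any order, and by a Jordan decomposition which shows that resonances cause no obstruction.

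The paper is organized in the following way. Section \ref{S2} collects the facts we need about the matrix oscillator and its Darboux transformations. Section \ref{S3} contains the classification (Theorem \ref{main}) and the counterexample (Theorem \ref{counter}). In Section \ref{S4} we parametrize the extensions by operators that commute with the oscillator (Theorem \ref{param}); when $D$ is scalar, the parameters are matrix polynomials (Theorem \ref{scalar}). In Section \ref{S5} we determine the Hermitian extensions without real poles (Theorem \ref{KA}) and find their spectra (Theorem \ref{spectrum}). The Appendix gives an explicit isospectral family of $2\times2$ potentials.\medskip

\underline{Notation}: We put $g(z)=e^{-z^2/2}$, $\cP=\C[z]^r$ and $\cH=g\cP$, and we write $h_n$ for the monic Hermite polynomial of degree $n$. The algebra of $r\times r$ differential operators with rational coefficients is $\cD$, and $\cA\subset\cD$ consists of those with polynomial coefficients. Scalars are identified with multiples of $I$. For a matrix or vector function we set $f^{\#}(z)=\overline{f(\bar z)}^{\,T}$, and $(\sum f_j\partial^j)^\dagger=\sum(-\partial)^jf_j^{\#}$. A function is \textit{$L$-finite} if some nonzero scalar polynomial in $L$ annihilates it.

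\section{The Matrix Harmonic Oscillator and Darboux Transformations}\label{S2}

Let
\[
H=-\partial^2+z^2,\qquad a=\partial+z,\qquad a^\dagger=-\partial+z,
\]
and put $H_C=H+C$ for a constant matrix $C$. Then $H(gh_n)=(2n+1)gh_n$ and
\begin{equation}\label{weights}
[H,(a^\dagger)^ia^j]=2(i-j)(a^\dagger)^ia^j .
\end{equation}
In particular, the map $B\mapsto[H,B]$ is diagonalizable on $\cA$.

The degree of a rational matrix function is its order of growth at infinity. The \textit{degree} of $A=\sum f_j\partial^j$, which should be distinguished from its order, is $\max_j(\deg f_j+j)$. If $\deg A\le n$, the \textit{symbol} $\sigma_n(A)$ is the part of $\sum f_j(z)\xi^j$, expanded at $z=\infty$, that is homogeneous of degree $n$ in $(z,\xi)$. Symbols are multiplicative. Furthermore $\deg[H,A]\le n$, and
\begin{equation}\label{X}
\sigma_n([H,A])=X\sigma_n(A),\qquad X=-2\xi\frac{\partial}{\partial z}-2z\frac{\partial}{\partial\xi}.
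\end{equation}
On homogeneous polynomials of degree $n$, the operator $X$ has the eigenbasis $(z+\xi)^j(z-\xi)^{n-j}$, with eigenvalues $2n-4j$ for $0\le j\le n$.

\begin{lemma}\label{inter}
Let $L_i=-\partial^2+U_i$ $(i=1,2)$ have rational potentials. Suppose that $A=\sum_{j\le n}f_j\partial^j\in\cD$ has order $n$ and that $L_2A=AL_1$. Then $f_n$ is constant, so that $n\le\deg A$. The $f_j$ have poles only at poles of $U_1$ or $U_2$. If $f_n=I$, then $U_2=U_1+2f_{n-1}'$.
\end{lemma}

\begin{proof}
The coefficient of $\partial^{j+1}$ in $L_2A-AL_1=0$ gives
\[
2f_j'=-f_{j+1}''+U_2f_{j+1}-\sum_{i>j}\binom{i}{j+1}f_iU_1^{(i-j-1)}.
\]
All the assertions follow by taking $j=n,n-1,\dots$ in turn.
\end{proof}

A \textit{Darboux transformation} from $L_1$ to $L_2$ is a monic operator $K\in\cD$ with $L_2K=KL_1$. Its kernel, taken in the germs at a regular point, is invariant under $L_1$ and has dimension $r$ times the order of $K$. We call $K\in\cD$ a \textit{Hermite transformation of order $m$} from $H_C$ to $L$ if
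\begin{equation}\label{HT}
LK=KH_C,\qquad \deg K=m,\qquad \sigma_m(K)=(z+\xi)^mI .
\end{equation}
By Lemma \ref{inter}, such a $K$ is monic of order $m$, and $U$ satisfies \eqref{growth} with $D=C+2m$. If $K$ is a Hermite transformation from $H_C$ to $L$, then $Ka$ is one from $H_{C-2}$ to $L$.

\begin{lemma}\label{range}
Let $K$ be a Hermite transformation from $H_C$ to $L$. Then
\begin{enumerate}
\item[$(a)$] $L$ has trivial monodromy;
\item[$(b)$] $\ker K\subset\cH$;
\item[$(c)$] $K\cH$ is the space of all $L$-finite functions in $g\,\C(z)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an $L$-finite germ at a regular point, and solve $K\varphi=f$. Some nonzero polynomial in $H_C$ sends $\varphi$ into the finite-dimensional invariant space $\ker K$. Hence $\varphi$ is $H_C$-finite, and therefore entire. Thus $f=K\varphi$ is meromorphic, which proves $(a)$.

Now suppose also that $f\in g\,\C(z)^r$, where $f=0$ is allowed. We show that $y=\varphi/g$ is a polynomial. This gives $(b)$, and it gives $(c)$ because the elements of $K\cH$ are clearly $L$-finite. The case $m=0$ is immediate, so let $m\ge1$.

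The operator $g^{-1}Kg$ has symbol $\xi^m$. Therefore
\[
y^{(m)}+\sum_{j=1}^mc_jy^{(m-j)}=f/g,\qquad c_j=O(z^{j-1})=O(|z|^{j\theta}),\quad \theta=1-\frac1m .
\]
Along rays, with $\rho=|z|$ large, the vector $Y=(\rho^{-i\theta}y^{(i)})_{0\le i<m}$ satisfies $|dY/d\rho|\le c\rho^\theta|Y|+\rho^c$, where $c$ does not depend on the ray. By Gronwall's inequality, $y$ has order of growth at most $1+\theta<2$.

Since $C$ commutes with $H$, the function $\varphi$ is also $H$-finite. So $y$ is annihilated by a nonzero polynomial in $\widehat H=g^{-1}Hg=-\partial^2+2z\partial+1$. If $u=\sum u_nz^n$ is a scalar entire function and $(\widehat H-\lambda)u$ is a polynomial, then
\[
(n+1)(n+2)u_{n+2}=(2n+1-\lambda)u_n
\]
for large $n$. Hence $u$ is either a polynomial or of order exactly $2$. Applying this to the linear factors of the annihilating polynomial, one at a time, we conclude that $y\in\cP$.
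\end{proof}

\section{The Classification of Monodromy-Free Extensions}\label{S3}

In Sections \ref{S31} and \ref{S32}, $L$ is an operator \eqref{L} whose potential is rational and satisfies \eqref{growth}.

\subsection{Invariant Spaces of Laurent Series}\label{S31}

Fix a pole $z_0$ of $U$, and put $t=z-z_0$ and $\cO=\C[[t]]^r$. A $\C$-linear subspace $W\subset\C((t))^r$ is \textit{commensurable} with $\cO$ if $t^N\cO\subset W\subset t^{-N}\cO$ for some $N$.

\begin{lemma}\label{local}
Assume one of the following:
\begin{enumerate}
\item[$(i)$] for uncountably many $\lambda$, all solutions of $L\psi=\lambda\psi$ are meromorphic;
\item[$(ii)$] $L$ preserves $g\eta^{-1}\mathcal U$, where $\eta\neq0$ is a scalar polynomial and $\mathcal U$ is a subspace of finite codimension in $\cP$.
\end{enumerate}
Then at every pole of $U$ there is an $L$-invariant subspace commensurable with $\cO$.
\end{lemma}

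\begin{proof}
Let $S\subset t^{-N}\cO$ be an $L$-invariant subspace, and let $G_l$ be the codimension of its image in $t^{-N}\cO/t^{l-N}\cO$. The sequence $G_l$ is nondecreasing. If it is bounded, then for all large $j$ every nonzero vector is the leading coefficient of an element of $S$ of order $j$. In that case the $t$-adic closure of $S$ is commensurable with $\cO$, and it is invariant because $L$ is $t$-adically continuous. So it suffices to find $S$ with $G_l$ bounded.

In case $(ii)$, take the Laurent expansions of $g\eta^{-1}\mathcal U$, with $N$ the order of $\eta$ at $z_0$. Then $G_l\le\operatorname{codim}\mathcal U$.

In case $(i)$, there are an integer $N$ and distinct numbers $\lambda_1,\lambda_2,\dots$ for which all solutions lie in $t^{-N}\cO$. Let $S$ be the span of these solutions. Those belonging to $\lambda_1,\dots,\lambda_k$ span the $2rk$-dimensional kernel $E$ of $\prod_{i\le k}(L-\lambda_i)$. This operator has no term in $\partial^{2k-1}$, so by Liouville's formula the block Wronskian of $E$ is a nonzero constant.

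Choose a basis of $E$ adapted to the filtration by order in $t$, with orders $n_1,\dots,n_{2rk}$. Every term of the Wronskian determinant has order at least $\sum n_i-rk(2k-1)$. Hence
\[
\sum_i(n_i+N)\le rk(2k-1)+2rkN .
\]
On the other hand, at most $rl-G_l$ indices $i$ satisfy $n_i+N<l$. Consequently
\[
\sum_i(n_i+N)\ge\sum_{l=1}^{2k}(2rk-rl+G_l)=rk(2k-1)+\sum_{l=1}^{2k}G_l .
\]
Thus the mean of $G_1,\dots,G_{2k}$ is at most $rN$ for every $k$. By monotonicity, $G_l\le rN$ for all $l$.
\end{proof}

\subsection{Construction of the Darboux Transformation}\label{S32}

Write $D=D_s+D_n$ for the Jordan decomposition of $D$.

\begin{lemma}\label{global}
Suppose that at each pole $z_i$ of $U$ there is an $L$-invariant subspace $W_i$ with $t^N\cO\subset W_i\subset t^{-N}\cO$, where $t=z-z_i$. Let
\begin{equation}\label{q}
q(z)=\prod_i(z-z_i)^N,\qquad m=\deg q .
\end{equation}
Then $D_n$ commutes with $U(z)$, and there is a Hermite transformation $K$ of order $m$ from $H_{D-2m}$ to $L$. Moreover, every element of $q\cH$ is $L$-finite.
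\end{lemma}

\begin{proof}
Let $\cM$ consist of the $A\in\cD$ that have poles only at the points $z_i$ and satisfy $A\cO\subset W_i$ at each of them. It is a right $\cA$-module, and
\[
q\cA\subset\cM\subset q^{-1}\cA .
\]
The second inclusion follows by applying $A$ to $v,tv,t^2v,\dots$ for $v\in\C^r$. Hence $\cM_k=\{A\in\cM:\deg A\le k\}$ is finite-dimensional. The map
\[
\delta(A)=LA-AH
\]
preserves $\cM$. By \eqref{growth} and \eqref{X} it preserves each $\cM_k$, and
\begin{equation}\label{sym}
\sigma_k(\delta A)=(X+D)\sigma_k(A).
\end{equation}
So $\delta$ has a Jordan decomposition $\delta=\delta_s+\delta_n$ on $\cM$, and both parts preserve each $\cM_k$.\medskip

\underline{Claim}: $\delta_n(A)=D_nA$ for all $A\in\cM$, and $[D_n,U]=0$.

If $B\in\cA$ and $[H,B]=\beta B$, then $\delta(AB)=(\delta A+\beta A)B$. Right multiplication by $B$ therefore shifts the generalized eigenspaces of $\delta$ by $\beta$ and commutes with $\delta_n$. By \eqref{weights},
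\[
\delta_n(AB)=\delta_n(A)B\qquad(A\in\cM,\ B\in\cA).
\]
Put $T=\delta_n(q)q^{-1}\in\cD$, so that $\deg T\le0$. Given $A\in\cM$, we have $Aq^j=qB$ with $B\in\cA$ when $j$ is large. Then $\delta_n(A)q^j=TqB=TAq^j$, and so $\delta_n(A)=TA$.

The identity $\delta\delta_n(q)=\delta_n\delta(q)$ now reads $LT=TL$. By Lemma \ref{inter}, $T$ is a constant matrix, and it commutes with $U$. Finally, the polynomial symbols in $\sigma_m(\cM_m)$ form a subspace that is invariant under $X+D$ and contains $\sigma_m(q)=z^mI$. On this subspace the nilpotent part of $X+D$ is $D_n$, because $X$ is diagonalizable on polynomials and commutes with $D$. By \eqref{sym}, $Tz^m=D_nz^m$. This proves the claim.\medskip

Now consider $\Delta(A)=LA-AH_D$ on $\cM_m$. By the claim,
\[
\Delta(A)=\bigl(\delta_s(A)-AD_s\bigr)+\bigl(D_nA-AD_n\bigr).
\]
The four maps of $A$ that appear here commute with one another. The first bracket is therefore diagonalizable. The second commutes with $\Delta$ and annihilates the scalar $q$, so it vanishes on
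\[
\mathcal C=\operatorname{span}\{\Delta^j(q):j\ge0\}.
\]
Hence $\Delta$ is diagonalizable on $\mathcal C$. Since $D$ commutes with scalar symbols, we also have $\sigma_m(\Delta^jq)=(X^jz^m)I$.

Choose a polynomial $\pi$ with $\pi(-2m)=1$ that vanishes at all other eigenvalues of $\Delta|_{\mathcal C}$ and at the numbers $2m-4j$, $0\le j<m$. Set
\[
K=2^m\pi(\Delta)q .
\]
Then $\Delta K=-2mK$, that is, $LK=KH_{D-2m}$. From
\[
2^mz^m=\sum_{j=0}^m\binom mj(z+\xi)^j(z-\xi)^{m-j}
\]
we obtain $\sigma_m(K)=(z+\xi)^mI$. This establishes \eqref{HT}.

Lastly, any $\varphi\in\cH$ lies in a finite-dimensional $H$-invariant space $E$. The identity $LA=\delta(A)+AH$ shows that the span of $\cM_mE$ is $L$-invariant. It is finite-dimensional and contains $q\varphi$.
\end{proof}

We can now prove the classification theorem.

\begin{theorem}\label{main}
Let $U$ be a rational $r\times r$ potential satisfying \eqref{growth}, and let $L=-\partial^2+U$. The following are equivalent:
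\begin{enumerate}
\item[$(a)$] $L$ has trivial monodromy;
\item[$(b)$] for uncountably many $\lambda$, all solutions of $L\psi=\lambda\psi$ are meromorphic;
\item[$(c)$] for some scalar polynomial $\eta\ne0$, the operator $\eta g^{-1}Lg\eta^{-1}$ preserves a subspace of finite codimension in $\cP$;
\item[$(d)$] for some $m\ge0$ there is a Hermite transformation $K$ of order $m$ from $-\partial^2+z^2+D-2m$ to $L$.
\end{enumerate}
In $(d)$, the kernel of $K$ is an $rm$-dimensional subspace of $e^{-z^2/2}\C[z]^r$.
\end{theorem}

\begin{proof}
Clearly $(a)$ implies $(b)$. By Lemmas \ref{local} and \ref{global}, each of $(b)$ and $(c)$ implies $(d)$.

Assume $(d)$. Lemma \ref{range} gives $(a)$ and the statement about the kernel. Let $\eta$ be a common denominator of the coefficients of $K$. The operator $\eta g^{-1}Kg$ maps $\cP$ into itself, raises degrees by a bounded amount, and has a finite-dimensional kernel. Its range therefore has finite codimension in $\cP$. This range is invariant under $\eta g^{-1}Lg\eta^{-1}$, which proves $(c)$.
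\end{proof}

\begin{remark}
If no two eigenvalues of $D$, counted with multiplicity, differ by an even integer, then $\ker K$ is spanned by functions $gh_nv$ with $v$ an eigenvector of $D$. In this case $U$ is diagonal in a constant basis, and its entries are Oblomkov's potentials. Coupled potentials thus require resonance.
\end{remark}

\subsection{A Counterexample for General Quadratic Growth}

For $r=1$, every rational potential of exactly quadratic growth can be brought to the form \eqref{growth} by an affine change of variable and a rescaling. For $r>1$ this is no longer so, and the hypothesis cannot be omitted.

\begin{theorem}\label{counter}
The operator $L=-\partial^2+U$ with
\[
U(z)=\begin{pmatrix}0&z^2-z+1\\ z+1&0\end{pmatrix}+\frac1{z^2}\begin{pmatrix}1&1\\1&1\end{pmatrix}
\]
has trivial monodromy, but it is not a Darboux transform of any Schr\"odinger operator with a polynomial matrix potential.
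\end{theorem}

\begin{proof}
Write $U=2\Pi z^{-2}+M_0+M_1z+M_2z^2$. Then $\Pi$ is a projection of rank one, $[\Pi,M_0]=0$, and $\Pi M_1\Pi=0$. A series $\sum_{j\ge-1}c_jz^j$ solves $L\psi=\lambda\psi$ exactly when
\[
\bigl(j(j-1)-2\Pi\bigr)c_j=(M_0-\lambda)c_{j-2}+M_1c_{j-3}+M_2c_{j-4}.
\]
For $j=-1,0$ this says that $c_{-1}\in\operatorname{ran}\Pi$ and $c_0\in\ker\Pi$. For $j=1$ the right side lies in $\operatorname{ran}\Pi$, and for $j=2$ it lies in $\ker\Pi$. So both of these equations are solvable, each with one free parameter. For $j\ge3$ the matrix on the left is invertible. We obtain four independent Laurent solutions, which converge because $0$ is a regular singular point. Hence $L$ has trivial monodromy.\medskip

\underline{Claim}: no nonzero solution $\psi=(\psi_1,\psi_2)^T$ of $L\psi=\lambda\psi$ satisfies a nontrivial linear relation $\ell=0$ among $\psi_1,\psi_2,\psi_1',\psi_2'$ with rational coefficients.

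Give $\psi_2,\psi_2',\psi_1,\psi_1'$ the weights $0,\frac34,\frac12,\frac54$, respectively. Give a rational coefficient the weight equal to its degree, and give a linear form the largest weight of its terms. This largest weight is attained by only one term, since the four weights are distinct modulo $1$. The differential equation reads
\[
\psi_2''=z\psi_1+\cdots,\qquad \psi_1''=z^2\psi_2+\cdots,
\]
where the omitted terms have smaller weight. Differentiation therefore raises the weight of every nonzero form by exactly $\frac34$. So $\ell,\ell',\ell'',\ell'''$ have distinct weights modulo $1$ and are linearly independent over $\C(z)$. If $\ell$ vanishes on $\psi$, then all four do, and $\psi=0$. This proves the claim.\medskip

Suppose that $LK=KL_0$, where $K$ is monic and $L_0$ has a polynomial potential. Choose a scalar polynomial $\pi$ such that $\pi(L_0)$ is monic and annihilates $\ker K$. Then $\pi(L_0)=JK$ with $J\in\cD$ monic, and $JL=L_0J$. Among the monic $J$ satisfying this last relation, take one of least order. The order is positive, since $U$ has a pole. The $L$-invariant space $\ker J$ then contains an eigenfunction $\psi$, with eigenvalue $\lambda$, say. Write
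\[
J=J_1(L-\lambda)+R,
\]
with $R$ of order at most one. Since $R\psi=0$, the claim gives $R=0$. But then $-J_1$ is monic, has smaller order than $J$, and satisfies $J_1L=L_0J_1$. This is a contradiction.
\end{proof}

\section{A Parametrization of the Monodromy-Free Extensions}\label{S4}

For $r>1$, an $H_C$-invariant subspace of $\cH$ may have a vanishing Wronskian, or it may produce a potential that violates \eqref{growth}. We now describe the subspaces that are needed. Call $P\in\cA$ \textit{admissible for $(C,m)$} if
\begin{equation}\label{adm}
\begin{gathered}
{[P,H_C]}=0,\qquad \deg P=2m,\qquad \sigma_{2m}(P)=(z^2-\xi^2)^mI,\\
\dim(\cH\cap\ker P)\ge rm .
\end{gathered}
\end{equation}
By Lemma \ref{inter}, $P$ then has order $2m$ and leading coefficient $(-1)^m$.

\begin{lemma}\label{Hensel}
An admissible $P$ has a unique factorization $P=\widetilde KK$ in which $K$ and $(-1)^m\widetilde K$ are monic operators of order and degree $m$ with coefficients in $\C((1/z))$, and
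\[
\sigma_m(K)=(z+\xi)^mI,\qquad \sigma_m(\widetilde K)=(z-\xi)^mI .
\]
\end{lemma}

\begin{proof}
The polynomials $(1+\xi)^m$ and $(1-\xi)^m$ are coprime. Hence a homogeneous symbol of degree less than $2m$ in $\xi$ can be written uniquely as
\begin{equation}\label{Bezout}
u\,(z+\xi)^m+(z-\xi)^mv,
\end{equation}
with $u,v$ homogeneous and of degree less than $m$ in $\xi$.

Start with $\widetilde K=(a^\dagger)^m$ and $K=a^m$. The remainder $P-\widetilde KK$ has order and degree less than $2m$. Write its symbol in the form \eqref{Bezout}, and add to $\widetilde K$ and $K$ operators of order less than $m$ with symbols $u$ and $v$. This lowers the degree of the remainder, and the iteration converges $(1/z)$-adically.

For two factorizations we have $(\widetilde K-\widetilde K_1)K+\widetilde K_1(K-K_1)=0$. Taking leading symbols and using the uniqueness in \eqref{Bezout}, we see that the factorizations coincide.
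\end{proof}

\begin{theorem}\label{param}
Let $P$ be admissible for $(C,m)$. Then its factor $K$ has rational coefficients and kernel $\cH\cap\ker P$, and it is a Hermite transformation from $H_C$ to a monodromy-free extension $L_P$. Conversely, every monodromy-free extension is of the form $L_P$.
\end{theorem}

\begin{proof}
The operator $g^{-1}\widetilde Kg$ has symbol $(2z-\xi)^m$. It therefore raises the degree of every nonzero element of $\C((1/z))^r$ by exactly $m$, and in particular it is injective there. Hence $K$ annihilates $V=\cH\cap\ker P$.

Solutions of a first-order linear system that are independent over the constants are independent over the coefficient field. Applied to the system equivalent to $g^{-1}Kg\,y=0$, this shows that $\dim V=rm$ and that the block Wronskian of $V$ is nonzero. By Cramer's rule $K$ has rational coefficients, and by division so does $\widetilde K$.

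The space $V$ is $H_C$-invariant, so $KH_C$ annihilates $V$ and is right divisible by $K$. Thus $KH_C=L_PK$, and comparison of the two highest coefficients shows that $L_P$ has the form \eqref{L}. By \eqref{HT} and Lemma \ref{range}, $L_P$ is a monodromy-free extension. We note that $[P,H_C]=0$ gives
\begin{equation}\label{back}
\widetilde KL_P=H_C\widetilde K .
\end{equation}

Conversely, let $L$ be a monodromy-free extension. Then so is $L^\dagger$, because the solutions of the adjoint equation are read off from the inverse of a fundamental matrix. Theorem \ref{main} provides Hermite transformations $K$ to $L$ and $K_1$ to $L^\dagger$. Multiplying one of them on the right by a power of $a$, we may assume that both have order $m$. Their sources are then $H_C$ and $H_{C^*}$, where $C=D-2m$. The operator $P=K_1^\dagger K$ commutes with $H_C$, and it has polynomial coefficients by Lemma \ref{inter}. It has the required symbol, and it annihilates $\ker K\subset\cH$. So $P$ is admissible, and $L=L_P$ by Lemma \ref{Hensel}.
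\end{proof}

For a scalar constant term the parameters are elementary.

\begin{theorem}\label{scalar}
Let $c\in\C$. The operators admissible for $(cI,m)$ are $P=2^mp\bigl(\frac12(H-1)\bigr)$, where $p(\nu)$ is a monic $r\times r$ matrix polynomial of degree $m$ such that
\begin{equation}\label{kerp}
\sum_{n=0}^\infty\dim\ker p(n)=rm .
\end{equation}
The kernel of the corresponding transformation is $\bigoplus_n gh_n\ker p(n)$. For fixed $c$ and $m$, distinct polynomials $p$ give distinct operators $L_P$.
\end{theorem}

\begin{proof}
By \eqref{weights}, the elements of $\cA$ that commute with $H$ are the combinations of the $(a^\dagger)^ja^j$ with matrix coefficients. These are the matrix polynomials in $H$. The symbol condition in \eqref{adm} says that $p$ is monic of degree $m$, and $P(gh_nv)=2^mgh_n\,p(n)v$. The sum in \eqref{kerp} cannot exceed $\deg\det p=rm$. This proves the first two assertions.

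Suppose that $A\neq0$ has degree $e$ and that $L_PA=AH_c$. By Lemma \ref{inter} the symbol of $A$ is a polynomial, and $X\sigma_e(A)=-2m\,\sigma_e(A)$. Hence $e\ge m$. Two Hermite transformations of order $m$ to $L_P$ differ by an operator of degree less than $m$, so they are equal. Thus $L_P$ determines $K$. By \eqref{back}, $\widetilde K^\dagger$ is a Hermite transformation to $L_P^\dagger$, so $L_P$ also determines $\widetilde K$, and hence $P$.
\end{proof}

\begin{remark}
Replacing $K$ by $Ka$ replaces $(c,m,p(\nu))$ by $(c-2,\,m+1,\,\nu p(\nu-1))$ and leaves $L_P$ unchanged. By Theorem \ref{scalar}, this is the only redundancy in the parametrization.
\end{remark}

\section{Spectral Analysis of the Hermitian Extensions}\label{S5}

\subsection{A Matrix Krein--Adler Theorem}

The potential $U$ is Hermitian on the real axis precisely when $L=L^\dagger$.

\begin{theorem}\label{KA}\
\begin{enumerate}
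\item[$(a)$] The Hermitian monodromy-free extensions are exactly the operators $L_P$, where $P$ is admissible for some $(C,m)$ with $C=C^*$, and $P=P^\dagger$.
\item[$(b)$] For such $P$, the potential of $L_P$ has no real pole if and only if
\begin{equation}\label{pos}
\int_\R\varphi^*P\varphi\,dx\ge0\qquad(\varphi\in\cH).
\end{equation}
In the setting of Theorem \ref{scalar}, this says that $p(n)$ is positive semidefinite for $n=0,1,2,\dots$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$: If $L=L^\dagger$, take $K_1=K$ in the proof of Theorem \ref{param}. Conversely, let $C=C^*$ and $P=P^\dagger$. Then $P=K^\dagger\widetilde K^\dagger$, so Lemma \ref{Hensel} gives $\widetilde K=K^\dagger$. The adjoint of \eqref{back} is $L_P^\dagger K=KH_C=L_PK$, and therefore $L_P^\dagger=L_P$.\medskip

$(b)$: Let $\Gamma$ be the real axis, indented by upper semicircles of small radius $\varepsilon$ about the real poles of $U$. Let $\R_\varepsilon$ be the part of $\Gamma$ that lies on the axis. By Lemma \ref{inter}, $K$ is regular on $\Gamma$. Since $P=K^\dagger K$ has polynomial coefficients, integration by parts gives
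\begin{equation}\label{norm}
\int_\Gamma(K\varphi)^{\#}K\varphi\,dz=\int_\R\varphi^*P\varphi\,dx\qquad(\varphi\in\cH).
\end{equation}
If there are no real poles, this proves \eqref{pos}.

Now assume \eqref{pos}, and suppose that $U$ has a real pole. By Lemma \ref{inter}, some coefficient of $K$ has a pole there, and hence so does some $F\in K\cH$. Lemmas \ref{range} and \ref{global} show that $q\cH\subset K\cH$, with $q$ as in \eqref{q}. Let $Q$ be a nonzero multiple of $q$ with real coefficients such that $QF\in\cH$. For $y\in\cP$, put $G=Qgy$. Then $F-G\in K\cH$, and $F^{\#}G$ is entire. By \eqref{pos} and \eqref{norm},
\begin{equation}\label{FG}
\int_\Gamma F^{\#}F\,dz-2\operatorname{Re}\int_\R F^*G\,dx+\int_\R|G|^2dx\ge0 .
\end{equation}

For large $k$, the last two integrals depend continuously on $y$ in the norm of $L^2(\R,(1+x^2)^ke^{-x^2}dx)$, and polynomials are dense in this space. Let $y$ tend to the function that equals $F/(Qg)$ on $\R_\varepsilon$ and vanishes elsewhere. In the limit, \eqref{FG} says that the sum of the integrals of $F^{\#}F$ over the semicircles is nonnegative.

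A semicircle about a point where $F$ is regular contributes $O(\varepsilon)$. At a point where $F=vt^{-j}+\cdots$ with $j\ge1$ and $v\ne0$, the contribution is
\[
-\frac{2|v|^2}{2j-1}\,\varepsilon^{1-2j}\bigl(1+O(\varepsilon)\bigr).
\]
For small $\varepsilon$ the sum therefore has negative real part, which is a contradiction.

The last assertion of $(b)$ follows from the orthogonality of the functions $gh_n$.
\end{proof}

For $r=1$ we have $p(\nu)=\prod(\nu-n_i)$, and part $(b)$ is the classical condition of Krein and Adler.

\subsection{Completeness and Spectrum}

For Hermitian $C$, put $E_\lambda=\cH\cap\ker(H_C-\lambda)$. Then $\cH=\bigoplus_\lambda E_\lambda$.

\begin{theorem}\label{spectrum}
Let $P$ be as in Theorem \ref{KA} and satisfy \eqref{pos}. Then $L_P$ is self-adjoint in $L^2(\R;\C^r)$ on the domain of $H$. Its eigenspaces are the nonzero spaces $KE_\lambda$, and their span is dense. The multiplicity of $\lambda$ is the rank of $P|_{E_\lambda}$. In the setting of Theorem \ref{scalar}, the spectrum consists of the numbers $2n+1+c$ with $p(n)\neq0$, and the multiplicities are $\operatorname{rank}p(n)$.
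\end{theorem}

\begin{proof}
The function $U(x)-x^2$ is bounded and Hermitian on $\R$, which gives self-adjointness. The elements of $KE_\lambda$ are Schwartz functions that satisfy $L_P\psi=\lambda\psi$. The span $K\cH$ of these spaces contains $q\cH$. This is dense in $L^2(\R;\C^r)$, because polynomials are dense in $L^2(\R,|q|^2e^{-x^2}dx)$. So the $KE_\lambda$ are the full eigenspaces, and there is no further spectrum. Finally, $K$ and $P$ have the same kernel in $\cH$ by Theorem \ref{param}, whence $\dim KE_\lambda=\operatorname{rank}P|_{E_\lambda}$.
\end{proof}

\section{Appendix}

We record a family with $r=m=2$ and $c=0$. For $\alpha>2$, let
\[
\gamma=\frac{\alpha^2-1}{4},\qquad b=\sqrt{\gamma(\alpha^2-4)},\qquad
S_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and define
\[
p_\alpha(\nu)=\Bigl(\bigl(\nu-\tfrac32\bigr)^2+\tfrac{2\alpha^2-5}{4}\Bigr)I+\alpha\bigl(\nu-\tfrac32\bigr)S_3+bS_1 .
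\]
Then $\det p_\alpha(\nu)=\nu(\nu-1)(\nu-2)(\nu-3)$, and the trace of $p_\alpha(\nu)$ is positive for real $\nu$. So \eqref{kerp} holds, and every $p_\alpha(n)$ is positive semidefinite. The seed functions are $gh_n\,(b,-s_n)^T$ for $0\le n\le3$, where $s_n$ is the upper left entry of $p_\alpha(n)$. They are annihilated by $K=a^2+k_1a+k_2$, where
\begin{align*}
k_1&=\frac{(\alpha S_3-2I)z^3+bS_1z}{z^4+\gamma},\\
k_2&=\frac1{z^4+\gamma}\left[p_\alpha(0)z^2+\begin{pmatrix}\gamma(2-\alpha)&-\frac12(\alpha+1)b\\[2pt] \frac12(\alpha-1)b&\gamma(2+\alpha)\end{pmatrix}\right].
\end{align*}
The resulting potential is
\[
U_\alpha(z)=(z^2+4)I+2\frac{d}{dz}\left(\frac{(\alpha S_3-2I)z^3+bS_1z}{z^4+\gamma}\right).
\]
For every $\alpha>2$ it is real symmetric and smooth on $\R$. Its spectrum consists of the simple eigenvalues $1,3,5,7$ and the double eigenvalues $9,11,13,\dots$.

By Theorem \ref{scalar}, a constant matrix that conjugates $U_\alpha$ to $U_{\alpha'}$ also conjugates $p_\alpha$ to $p_{\alpha'}$. Taking traces gives $\alpha=\alpha'$. The matrix then commutes with $S_1$ and $S_3$, so it is scalar. The potentials $U_\alpha$ are therefore irreducible and pairwise non-conjugate.

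After conjugation by $\operatorname{diag}(1,b)$, these formulas involve only $b^2$, and the identity $LK=KH$ extends to all complex $\alpha$. At $\alpha=1$ we obtain the monodromy-free potential
\[
(z^2+4)I+\begin{pmatrix}2z^{-2}&-6z^{-4}\\0&6z^{-2}\end{pmatrix},
\]
which shows that poles of order greater than two do occur in Theorem \ref{main}.

\end{document}
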